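# The third Goldstone mode of phase-separated binary condensates beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field calculations find a third zero-energy mode in a quasi-1D binary condensate when one species is sandwiched by the other. We determine its fate in the exact many-body spectrum as the inter-species coupling $g$ grows at fixed atom numbers. A sandwich with equal outer clouds keeps a finite gap. If the outer clouds differ by $q\ge1$ atoms and the inner cloud has $N_1$, the gap closes as $g^{-\kappa}$ up to logarithms, with $\kappa=\min\{N_1q,\,2p+N_1+q-3\}$. Here $p$ is a geometric exponent fixed by $N_1$, $q$ and the mass ratio. The law includes the side-by-side profile. For large clouds with this profile, the species exchange places through one collision of all the atoms, and $\kappa$ is linear in the atom number. Away from level resonances, the same exponent bounds the lifetime of the profile at finite temperature.

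## I. Introduction

A two-species Bose-Einstein condensate (TBEC) separates into domains when the repulsion between the species is strong. In an elongated trap the domains form either a *sandwich* or a *side-by-side* profile, and the separation brings additional soft modes [1,2]. Roy, Gautam and Angom [3] compared the two profiles numerically in Hartree-Fock-Bogoliubov-Popov theory. They found a third Goldstone mode which survives increasing repulsion in the sandwich, but regains energy in the side-by-side profile. Later work extended this picture to displaced traps [4] and external barriers [5]. Physically, the two outer clouds form a Josephson junction. The mean-field estimate of Ao and Chui [6] for such a junction gives a frequency that falls exponentially in the square root of the coupling.

Beyond mean field, few-body studies found a nearly degenerate side-by-side doublet [7–9] and a nondegenerate sandwich for two atoms of each species [10]. Ref. [9] solves the impenetrable limit in cones of configuration space, and argues from their volumes that the side-by-side ordering is lowest for two ideal gases. Tunnelling through a heavy species was studied in Ref. [11]. The standard strong-coupling theory [12,13] is of first order in $1/g$. It describes the exchange of one pair of atoms, and so does not resolve tunnelling through a whole cloud.

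In this paper we treat the Hamiltonian of Ref. [3] without approximation. We prove upper and lower bounds on its gap which have the same power of $g$, for both profiles and for arbitrary atom numbers and masses. We also prove that each profile is the ground state in an open range of parameters. The upper bound adapts the weight method of Agmon [14] to collisions of many atoms. The limit taken is $g\to\infty$ at fixed atom numbers, and the constants depend on those numbers. The results therefore settle how the mode evolution ends. They do not locate the crossover from the weakly interacting regime computed in Ref. [3].

## II. Theory

Consider $N_1$ bosons of species A at positions $x_i$ and $N_2$ bosons of species B at positions $y_j$, with $N=N_1+N_2\ge3$. The masses are $m_k$, the harmonic traps are concentric with frequencies $\omega_k$, and the contact couplings are $U_{11},U_{22},U_{12}\ge0$. We measure energy in units of $\hbar\omega_1$ and multiply each coordinate by $(2m_k\omega_1/\hbar)^{1/2}$. In terms of the resulting point $X\in\mathbb R^N$,

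$$
H_g=-\nabla^2+W+g\sum_{i,j}\delta(\ell_{ij}),\qquad g=U_{12}\sqrt{\frac{2m_{12}}{\hbar^3\omega_1}}. \tag{1}
$$

Here $m_{12}$ is the reduced mass, and $W\ge0$ contains the traps and the intra-species interactions. The quantity $\ell_{ij}\propto x_i-y_j$ is the signed distance from the hyperplane $x_i=y_j$, which we call a *wall*. Throughout, $c$ and $C$ denote positive constants independent of $g$.

The walls cut $\mathbb R^N$ into convex cones $\Omega$, called *chambers*. As $g\to\infty$, the quadratic form of $H_g$ increases to that of $H_\infty=\bigoplus_\Omega H_\Omega$, where $H_\Omega=-\nabla^2+W$ with Dirichlet conditions. The resolvents are compact and decreasing, so they converge in norm. Each eigenvalue, and the spectral projector associated with each limiting level, then converges too.

Each chamber fixes an *ordering* $w$ of the letters A and B along the axis. The bosonic states with ordering $w$ have a nondegenerate lowest level $E_w$. The profiles of interest are

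$$
w_q={\rm B}^{n}{\rm A}^{N_1}{\rm B}^{n+q},\qquad 2n+q=N_2, \tag{2}
$$

and their mirror images $\bar w_q$. The balanced sandwich has $q=0$ or $1$, and the side-by-side profile has $q=N_2$. We call $w_q$ *lowest* if every ordering other than $w_q$ and $\bar w_q$ has a higher $E_w$.

Let $\Delta(g)=E_1-E_0$ be the bosonic gap at fixed $N_1,N_2$. The two ordinary Goldstone modes connect different atom numbers and do not appear in this spectrum. A third zero mode would appear as a vanishing $\Delta$.

A convex cone $K$ carries a positive homogeneous harmonic function $h_K$ which vanishes on its boundary. Let $p(K)$ be its degree. This exponent decreases when $K$ is enlarged, equals 1 for a half-space, and adds under orthogonal products. Define

$$
p(a,b)=p\Big(\big\{\max_{i\le a}x_i<\min_{j\le b}y_j\big\}\Big)\ge1, \tag{3}
$$

where the cone is taken in the scaled coordinates. Such exponents are familiar from diffusive capture problems [15]. For $\omega_1=\omega_2$ and $U_{11}=U_{22}=0$, the ground state of $a+b$ atoms in a chamber $K$ is $h_Ke^{-X^2/4}$, with energy $(a+b)/2+p(K)$. Thus $p(a,b)$ is the interaction energy of two ideal gases placed side by side. Finally, set

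$$
\sigma(a,b)=2p(a,b)+a+b-3,\qquad \kappa(a,b)=\min\{ab,\sigma(a,b)\}. \tag{4}
$$

We prove the following statements for large $g$.

**(i)** For all parameters, $\Delta\ge c\,g^{-N_1N_2}$.

**(ii)** If $w_0$ is lowest, $\Delta$ tends to a positive limit.

**(iii)** If $w_q$ is lowest and $q\ge1$, then with $\kappa=\kappa(N_1,q)$,

$$
c\,g^{-\kappa}\le\Delta(g)\le C\,g^{-\kappa}(\ln g)^{(N+2)\kappa}. \tag{5}
$$

## III. Results and discussions

### A. Ground state geometry

#### 1. Side-by-side profile

Take $a$ atoms of A and $b$ atoms of B, with $U_{11}=U_{22}=0$. By the Feynman-Kac formula, $E_w=-\lim_{t\to\infty}t^{-1}\ln Z_w(t)$. Here $Z_w$ is the Brownian average of $e^{-\int W}$ over paths that stay in a chamber of $w$. Once the A paths are given, the B atoms are independent, so

$$
Z_w=\Big\langle\prod_{j=1}^bQ_j\Big\rangle_{\rm A}.
$$

The factor $Q_j$ is the weight for atom $j$ to stay in its gap between the A atoms. The average includes the trap weight of the A paths.

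Choose numbers $\gamma_j$ with $\sum_j\gamma_j=0$, and multiply $Q_j$ by $\exp[-(\gamma_j/b)\int\sum_ix_i\,dt]$. This leaves the product unchanged. Hölder's inequality then gives

$$
E_w\ge\frac1b\sum_{j=1}^b\mathcal E_{k_j}(\gamma_j). \tag{6}
$$

Here $k_j$ counts the A atoms to the left of atom $j$. The quantity $\mathcal E_k(\gamma)$ is the ground energy of ${\rm A}^k{\rm B}^b{\rm A}^{a-k}$ in the extra potential $\gamma\sum_ix_i$.

Let $E_s=\mathcal E_0(0)$ be the side-by-side energy. Mirror symmetry and first-order perturbation theory give

$$
\mathcal E_0(\gamma)=\mathcal E_a(-\gamma)=E_s+\gamma\bar x+O(\gamma^2),
$$

where $\bar x=\langle\sum_ix_i\rangle$ in the ground state of ${\rm B}^b{\rm A}^a$. The chamber is invariant under a common translation, so the mean total trap force vanishes. Since $x_i>y_j$ throughout the chamber, this forces $\bar x>0$.

For ${\rm B}^n{\rm A}^a{\rm B}^{b-n}$ with $0<n<b$, take $\gamma_j=\gamma/n$ on the left and $-\gamma/(b-n)$ on the right. Equation (6) gives $E_w\ge E_s+2\gamma\bar x/b+O(\gamma^2)$, which exceeds $E_s$ for small $\gamma>0$. Interchanging the species shows that $\mathcal E_k(0)>E_s$ for $0<k<a$. Every remaining ordering that is not side-by-side has some $0<k_j<a$, so Eq. (6) with all $\gamma_j=0$ places it above $E_s$.

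Hence the side-by-side ordering is lowest for all atom numbers, masses and frequencies. By continuity, it remains lowest for small $U_{11}$ and $U_{22}$.

#### 2. Sandwich profile

Now use physical units and let $m_1\to\infty$ with the other parameters fixed. Let $E_{\rm A}$ be the ground energy of species A alone. It is at most $N_1^2\hbar\omega_1/2$, the value for impenetrable atoms. Let $e(n)$ be the ground energy of $n$ B atoms in the half trap $y>0$.

Any state of bounded energy has $\langle x_i^2\rangle\to0$. For each $d>0$, all A atoms therefore lie in $(-d,d)$ with probability tending to one. A B atom between two of them has kinetic energy at least $c/d^2$, so the energies of such orderings diverge.

For $w={\rm B}^n{\rm A}^{N_1}{\rm B}^{N_2-n}$, a lower bound follows by replacing the A Hamiltonian by $E_{\rm A}$ and letting the two B clouds occupy $y<d$ and $y>-d$. An upper bound follows from a product state, with the A ground state cut off smoothly within $(-d,d)$ and the B clouds in $|y|>d$. Taking $m_1\to\infty$ and then $d\to0$ gives

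$$
E_w-E_{\rm A}\to e(n)+e(N_2-n). \tag{7}
$$

For weak $U_{22}$,

$$
e(n)=\tfrac32n\hbar\omega_2+\tfrac12n(n-1)U_{22}\int\chi^4dy+O(U_{22}^2),
$$

where $\chi$ is the lowest orbital of the half trap. For $U_{22}\to\infty$, $e(n)\to n(n+\frac12)\hbar\omega_2$. Both are strictly convex in $n$. Thus, for sufficiently weak or sufficiently strong $U_{22}>0$ and a sufficiently heavy species A, the balanced sandwich is lowest.

#### 3. An inequality for the cone exponents

Take $\omega_1=\omega_2$ in Sec. III A 1. It shows that $p(a,b)$ is the smallest exponent among all chambers of $a+b$ atoms. The Cauchy-Schwarz inequality

$$
\langle Q^b\rangle_{\rm A}^2\le\langle Q^{b-1}\rangle_{\rm A}\langle Q^{b+1}\rangle_{\rm A}
$$

shows that $p(a,b)$ is concave in $b$. In the same way it is concave in $a$.

Fix $q\ge1$ and put $\kappa=\kappa(N_1,q)$ and $R=\kappa/(N_1q)\le1$. The function $\sigma(a,b)-Rab$ is concave in each variable. On the rectangle $1\le a\le N_1$, $1\le b\le q$, it is therefore smallest at a corner. At the corners we have $\sigma(a,1)\ge a$, $\sigma(1,b)\ge b$ and $\sigma(N_1,q)\ge\kappa$. Hence $\sigma(a,b)\ge Rab$ on the whole rectangle.

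Select $q$ of the B atoms, and call their $N_1q$ walls *marked*. For a nonempty set $\mathcal S$ of walls, define three numbers:

- $r(\mathcal S)$ is the codimension of their intersection.
- $M(\mathcal S)$ is the number of marked walls in $\mathcal S$.
- $p(\mathcal S)$ is the smallest exponent among the cones cut out by all walls that contain the intersection.

The intersection describes disjoint clusters of coincident atoms. Suppose a cluster has $a$ atoms of A and $b$ of B, of which $b'$ are selected. It contributes $p(a,b)$ to $p(\mathcal S)$, $a+b-1$ to $r$, and at most $ab'$ to $M$. Since $\sigma$ is positive and increasing in $b$, we have $\sigma(a,b)\ge Rab'$. Summing over the clusters gives

$$
2p(\mathcal S)+r(\mathcal S)-2\ge R\,M(\mathcal S). \tag{8}
$$

This inequality controls all partial and nested collisions at once.

### B. Analytical details

We now bound the resolvent between chambers, working on the full space $L^2(\mathbb R^N)$. Let $\zeta$ lie in a compact set disjoint from the spectrum of $H_\infty$. Write $\mathcal B(X,s)$ for a ball, and set

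$$
\Lambda=\ln g,\qquad \varepsilon=\Lambda^{N+2}/g.
$$

#### 1. Estimates near the walls

By Kato's inequality, the modulus $v$ of a local solution of $(H_g-\zeta)u=0$ obeys $[-\nabla^2+g\delta(\ell)]v\le\lambda v$ for any one wall, with a fixed $\lambda>0$. The modulus of a Dirichlet solution in a chamber, extended by zero, obeys $-\nabla^2v\le\lambda v$ and vanishes on all walls. We call the latter a *Dirichlet subsolution*.

*One wall.* Let $Y$ lie on a wall and let $s^2\le2/\lambda$. Put $\tau=|\ell|/s$, and let $X_\parallel$ be the displacement from $Y$ along the wall. The function

$$
X_\parallel^2/s^2+N\tau(2-\tau)+4N/(gs)
$$

is at least 1 on the boundary of $\mathcal B(Y,s)$. Applying $-\nabla^2+g\delta(\ell)$ to it gives at least $2/s^2\ge\lambda$. The maximum principle therefore gives, on the normal through $Y$,

$$
v\le\Big(\frac{2N|\ell|}{s}+\frac{4N}{gs}\Big)\sup_{\mathcal B(Y,s)}v. \tag{9}
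$$

For a Dirichlet subsolution the second term is absent.

*Several walls.* Suppose a Dirichlet subsolution vanishes outside a cone $K$ with apex $Y$. For $s\le s'\le1$,

$$
\sup_{\mathcal B(Y,s)}v\le C(s/s')^{p(K)}\sup_{\mathcal B(Y,s')}v. \tag{10}
$$

To see this, add a coordinate $t$, so that $ve^{\sqrt\lambda t}$ is subharmonic. Majorize it by the harmonic function in the truncated cone $K\times\mathbb R$ with the same boundary values. Every term in the angular expansion of this function has degree at least $p(K)$. This proves the bound for the root mean square, and the mean-value inequality gives Eq. (10).

For $X$ on a wall, let $\mathcal S(X,s)$ be the set of walls within distance $s$. For $\rho\ge\varepsilon$ define

$$
\begin{aligned}
S(X,\rho)&=\exp\Big[-\int_\varepsilon^{\min(\rho,1)}p(\mathcal S(X,s))\,\frac{ds}{s}\Big],\\
D(X,\rho)&=\exp\Big[\frac R2\int_\varepsilon^{\min(\rho,1)}M(\mathcal S(X,s))\,\frac{ds}{s}\Big].
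\end{aligned} \tag{11}
$$

For $8\varepsilon\le\rho\le1$, every Dirichlet subsolution satisfies

$$
\sup_{\mathcal B(X,2\varepsilon)}v\le C\,S(X,\rho)\sup_{\mathcal B(X,\rho/4)}v. \tag{12}
$$

Indeed, $(2\varepsilon,\rho/4)$ splits into at most $N_1N_2+1$ intervals $(s_1,s_2)$ on which $\mathcal S$ is constant. On each, $X$ lies within $Cs_1$ of a point $Y$ in the intersection of these walls. If $s_2/s_1$ exceeds a fixed constant, Eq. (10) about $Y$ gives the factor $C(s_1/s_2)^{p(\mathcal S)}$ between the radii $s_1$ and $s_2$. Otherwise that bound is trivial. Multiplying the factors gives Eq. (12).

*Summation.* Put $J=SD$. Choose a maximal $\varepsilon$-separated set of points $X_\alpha$ on the walls. For any ball of radius $\rho\in[\varepsilon,1]$,

$$
\sum_{X_\alpha\in\,{\rm ball}}J(X_\alpha,\rho)^2\le C\Lambda^N(\rho/\varepsilon)^{N-2}. \tag{13}
$$

To prove this, list the walls within $\rho$ of $X$ in order of distance. Keep those whose normals are linearly independent of the earlier ones. Then $r(\mathcal S(X,s))$ counts the kept walls within distance $s$, and Eq. (8) gives

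$$
J(X,\rho)^2\le\Big(\frac\varepsilon\rho\Big)^2\prod_{\rm kept}\frac{\rho}{\max(|\ell(X)|,\varepsilon)}.
$$

There are finitely many possible sets of kept walls. For each, the sum of the product over $\alpha$ is at most $C\varepsilon^{-N}$ times its integral over the doubled ball. Using the independent $\ell$'s as coordinates bounds that integral by $C\rho^N\Lambda^N$. This proves Eq. (13).

#### 2. Upper bound on the tunnelling amplitude

Let $\Omega_0$ and $\Omega_1$ be chambers of $w_q$ and $\bar w_q$. Let $f_0,f_1$ be bounded functions with compact supports in these open chambers. We show that

$$
|\langle f_1,(H_g-\zeta)^{-1}f_0\rangle|\le C\varepsilon^\kappa. \tag{14}
$$

At least $q$ B atoms are to the right of all A atoms in $\Omega_0$ and to their left in $\Omega_1$. We mark the walls of $q$ such atoms.

The kernel $G_\Omega$ of $(H_\Omega-\zeta)^{-1}$ obeys

$$
|G_\Omega(X,Y)|\le C|X-Y|^{2-N}e^{-c|X-Y|}. \tag{15}
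$$

To check this, put $G_1=(H_\Omega+1)^{-1}$ and iterate the resolvent identity:

$$
G_\Omega=\sum_{j=1}^{2N}(\zeta+1)^{j-1}G_1^j+(\zeta+1)^{2N}G_1^NG_\Omega G_1^N.
$$

The kernel of $G_1^j$ is dominated by that of $(1-\nabla^2)^{-j}$, which satisfies Eq. (15). For $j=N$ it is also square integrable with an exponential weight. The last term is then controlled by the Combes-Thomas estimate [16]: $G_\Omega$ stays bounded under conjugation by $e^{c|\cdot-Y|}$ for small $c$.

Set $u=(H_g-\zeta)^{-1}f_0$. In each chamber, Green's formula reads

$$
u(X)=(G_\Omega f_0)(X)-\int_{\partial\Omega}\partial_nG_\Omega(X,Y)\,u(Y)\,dY. \tag{16}
$$

Let $\rho=\rho_{\alpha\beta}=\max(|X_\alpha-X_\beta|,\varepsilon)$. For $X\in\Omega\cap\mathcal B(X_\alpha,2\varepsilon)$,

$$
\int_{\partial\Omega\cap\mathcal B(X_\beta,\varepsilon)}|\partial_nG_\Omega|\,dY
\le C\Big(\frac\varepsilon\rho\Big)^{N-2}e^{-c\rho}S(X_\alpha,\rho)S(X_\beta,\rho). \tag{17}
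$$

For $\rho\ge8\varepsilon$, apply Eq. (12) to both variables of Eq. (15). The normal derivative costs $C/\varepsilon$ by Eq. (9), and the area is at most $C\varepsilon^{N-1}$. For $\rho<8\varepsilon$, Eq. (9) in both variables gives

$$
|\partial_nG_\Omega(X,Y)|\le C\,{\rm dist}(X,\partial\Omega)\,|X-Y|^{-N},
$$

whose integral over each face is bounded. This proves Eq. (17).

Next introduce a weight which counts the marked walls that have been crossed. With $[\ell]=\min\{\max(|\ell|,\varepsilon),1\}$, let

$$
F(X)=\frac R2\sum_{\rm marked}{\rm sgn}(\ell)\ln\frac{[\ell]}{\varepsilon}. \tag{18}
$$

It changes by $O(1)$ over a distance $2\varepsilon$. Within a chamber the signs are fixed, and two points at distance at most $\rho$ satisfy $[\ell(Y)]\le2\max\{[\ell(X)],\min(\rho,1)\}$. Hence, whenever $X_\alpha$ and $X_\beta$ are within $2\varepsilon$ of a common chamber,

$$
e^{F(X_\alpha)-F(X_\beta)}\le C\,D(X_\alpha,\rho)D(X_\beta,\rho). \tag{19}
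$$

All marked $\ell$ are negative in $\Omega_0$ and positive in $\Omega_1$, and $RN_1q=\kappa$. Therefore

$$
e^{\pm F(X_\alpha)}\le C\varepsilon^{\kappa/2}D(X_\alpha,1), \tag{20}
$$

with the upper sign within $2\varepsilon$ of $\Omega_0$ and the lower sign within $2\varepsilon$ of $\Omega_1$.

Let $\nu_\alpha$ be $e^{F(X_\alpha)}$ times the supremum of $|u|$ on the walls in $\mathcal B(X_\alpha,\varepsilon)$. The sequence $\nu$ is square summable, by the mean-value inequality and $u\in L^2$. Equation (9) bounds this supremum by $4N/(g\varepsilon)$ times the supremum of $|u|$ over $\mathcal B(X_\alpha,2\varepsilon)$. We estimate the latter from Eq. (16), using Eqs. (17) and (19) for the boundary term and Eqs. (12), (15) and (20) for the source. The result is

$$
\nu_\alpha\le\frac{C}{g\varepsilon}\Big(\theta_\alpha+\sum_\beta L_{\alpha\beta}\nu_\beta\Big), \tag{21}
$$

where

$$
\theta_\alpha=\varepsilon^{\kappa/2}J(X_\alpha,1)e^{-c|X_\alpha|},\qquad
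L_{\alpha\beta}=\Big(\frac\varepsilon\rho\Big)^{N-2}e^{-c\rho}J(X_\alpha,\rho)J(X_\beta,\rho).
$$

Equation (13) gives $\|\theta\|^2\le C\Lambda^N\varepsilon^{\kappa+2-N}$ in the $\ell^2$ norm.

To bound $L$, split it into dyadic ranges of $\rho_{\alpha\beta}$. For a range near $\rho\le1$, divide space into cubes of side $\rho$. Each cube couples to a bounded number of others. Each block is dominated by a rank-one matrix, whose norm is at most $C\Lambda^N$ by Eq. (13). There are at most $C\Lambda$ such ranges. For $\rho>1$ use unit cubes, and the exponential makes the sum converge. Thus $\|L\|\le C\Lambda^{N+1}$.

Since $g\varepsilon=\Lambda^{N+2}$, the last term of Eq. (21) can be absorbed for large $g$. We obtain $\|\nu\|\le C\Lambda^{-N-2}\|\theta\|$.

Finally, apply Eq. (16) in $\Omega_1$, where there is no source. For $X$ in the support of $f_1$, Eqs. (9), (12) and (15) bound the integral in Eq. (17) by $C\varepsilon^{N-2}S(X_\beta,1)e^{-c|X_\beta|}$. With Eq. (20),

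$$
|u(X)|\le C\varepsilon^{N-2}\sum_\beta\theta_\beta\nu_\beta
\le C\varepsilon^{N-2}\Lambda^{-N-2}\|\theta\|^2\le C\varepsilon^\kappa.
$$

This proves Eq. (14).

#### 3. Lower bound on the tunnelling amplitude

The operator $\mathcal G=(H_g+1)^{-1}$ has a positive kernel. In each chamber fix a small closed ball which avoids all coincidence planes, and let $f_\Omega$ be its indicator. Define

$$
\Gamma(\Omega,\Omega')=\langle f_{\Omega'},\mathcal Gf_\Omega\rangle.
$$

For $\Omega'\ne\Omega$, Harnack's inequality gives $\mathcal Gf_\Omega\ge c\,\Gamma(\Omega,\Omega')$ on the ball in $\Omega'$. Since $\mathcal Gf_{\Omega'}\le1$, the maximum principle gives $\mathcal Gf_\Omega\ge c\,\Gamma(\Omega,\Omega')\,\mathcal Gf_{\Omega'}$ everywhere. Hence

$$
\Gamma(\Omega,\Omega'')\ge c\,\Gamma(\Omega,\Omega')\,\Gamma(\Omega',\Omega''). \tag{22}
$$

Suppose that near a point $X_0$ the chambers $\Omega$ and $\Omega'$ coincide with opposite cones $K$ and $-K$. Let the walls through $X_0$ meet in a subspace $Z$ of codimension $r$, and write $p=p(K)$. We show that

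$$
\Gamma(\Omega,\Omega')\ge c\,g^{-(2p+r-2)}. \tag{23}
$$

First, $(H_\Omega+1)^{-1}f_\Omega\ge c\,h_K$ near $X_0$. To see this, restrict to the intersection of $\Omega$ with a large ball. This is a bounded Lipschitz domain, so its Laplace Green function satisfies the 3G inequality [17]

$$
\frac{G(X,Y')G(Y',Y)}{G(X,Y)}\le C\big(|X-Y'|^{2-N}+|Y-Y'|^{2-N}\big).
$$

The right side has a uniformly bounded integral in $Y'$ against $W+1$, including the intra-species contact terms. Jensen's inequality in the Feynman-Kac formula then shows that this potential reduces $G$ by at most a constant factor. The comparison with $h_K$ follows from the boundary Harnack principle [18]: positive harmonic functions vanishing on a common piece of Lipschitz boundary have locally bounded ratios there.

Next, choose a tube $\mathcal T\subset\Omega'$ parallel to $Z$, over a fixed small neighbourhood of $X_0$ in $Z$. Take its cross-section to be a ball whose radius, distance from $Z$ and distance from the walls are all of order $1/g$. Its volume is of order $g^{-r}$. The preceding bound and domain monotonicity give $\mathcal Gf_{\Omega'}\ge cg^{-p}$ on $\mathcal T$.

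Let $\mathcal G'=(H_g+1+g^2\mathbf 1_{\mathcal T})^{-1}$. In the same way, $\mathcal G'f_\Omega\ge cg^{-p}$ on the opposite tube, which lies in $\Omega$. After magnifying lengths by $g$, all potentials near $Z$ have bounded strength. Each contact term $\gamma\delta(\ell)$ becomes a bounded drift and potential on factoring out $e^{\gamma|\ell|/2}$. Harnack's inequality therefore holds across the walls on this scale, uniformly in $g$, and gives $\mathcal G'f_\Omega\ge cg^{-p}$ on $\mathcal T$ as well.

The identity $\mathcal G=\mathcal G'+g^2\mathcal G\mathbf 1_{\mathcal T}\mathcal G'$ now yields

$$
\Gamma(\Omega,\Omega')\ge g^2\int_{\mathcal T}(\mathcal Gf_{\Omega'})(\mathcal G'f_\Omega)\,dX\ge c\,g^{2-r-2p},
$$

which is Eq. (23).

Adjacent chambers have $p=r=1$, so each exchange of a pair costs at most one power of $g$. By Eq. (22), any two distinct chambers have $\Gamma\ge cg^{-N_1N_2}$.

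There are two ways to move the $q$ innermost right-hand B atoms of $w_q$ to the left. One uses $N_1q$ successive pair exchanges. The other passes through a point where these $q$ atoms and all the A atoms coincide, while the remaining B atoms stay apart. At that point $r=N_1+q-1$ and $p=p(N_1,q)$. Taking the better of the two routes gives, for the resulting pair of chambers,

$$
\Gamma(\Omega_0,\Omega_1)\ge c\,g^{-\kappa}. \tag{24}
$$

### C. Mode evolution at $T=0$

#### 1. Third Goldstone mode

If $w_0$ is lowest, the bosonic ground level of $H_\infty$ is simple. Convergence of the eigenvalues then proves (ii). If $w_q$ is lowest with $q\ge1$, the ground level is double, and $\Delta$ is the splitting of an even and an odd state.

For the upper bound, let $P_g$ be the spectral projector of $H_g$ near this level. Take a nonzero bosonic function $f\ge0$, smooth and compactly supported in the chambers of $w_q$, and let $\bar f$ be its mirror image. The two eigenstates are $P_g(f\pm\bar f)$, with energies

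$$
E_\pm=\frac{\langle f,H_gP_gf\rangle\pm\langle\bar f,H_gP_gf\rangle}{\langle f,P_gf\rangle\pm\langle\bar f,P_gf\rangle}. \tag{25}
$$

Both $P_g$ and $H_gP_g$ are contour integrals of the resolvent. By Eq. (14), the terms containing $\bar f$ are $O(\varepsilon^\kappa)$, while $\langle f,P_gf\rangle$ has a positive limit. Thus $\Delta\le C\varepsilon^\kappa$.

For the lower bound, let $\Psi_0>0$ and $\Psi_1$ be the two lowest real normalized bosonic eigenfunctions. Expanding the square verifies the identity

$$
\frac{\Delta}{(1+E_0)(1+E_1)}=\frac12\iint\mathcal G(X,Y)\,
\frac{[\Psi_1(X)\Psi_0(Y)-\Psi_0(X)\Psi_1(Y)]^2}{\Psi_0(X)\Psi_0(Y)}\,dX\,dY. \tag{26}
$$

Consider any sequence $g\to\infty$ along which $\Delta\to0$. On a subsequence, $\Psi_0$ and $\Psi_1$ converge to orthonormal combinations of chamber ground states. The convergence is uniform on the fixed balls, by elliptic regularity. The two coefficient vectors are independent, so they have a nonzero $2\times2$ minor for some pair $\Omega,\Omega'$. Restricting Eq. (26) to the corresponding balls gives $\Delta\ge c\,\Gamma(\Omega,\Omega')$.

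This rules out any sequence with $\Delta g^{N_1N_2}\to0$, and proves (i). In case (iii) the limits are the even and odd combinations, so the minor is nonzero for the pair in Eq. (24). This completes the proof of Eq. (5).

Since $\kappa(N_1,1)=N_1$, the balanced sandwich obeys

$$
\Delta\to\Delta_\infty>0\quad(N_2\ \text{even}),\qquad
\Delta=g^{-N_1+o(1)}\quad(N_2\ \text{odd}). \tag{27}
$$

Thus the mode of Ref. [3] reaches zero energy only asymptotically, and only when one outer atom is left over. For even $N_2$, transferring an atom between the outer clouds costs a finite charging energy. Statement (i) also shows that the exponential softening of the mean-field estimate [6] cannot continue indefinitely, whatever the parameters.

#### 2. Quasi-degeneracy of the side-by-side profile

The side-by-side doublet joins the two mirror-image profiles, so it is absent from a Bogoliubov expansion about either one. All higher levels stay a finite distance above it, consistent with the hardening found in Ref. [3].

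The size of $\kappa$ can be made explicit. Let $\eta(z)+\frac12$ be the ground energy of $-\partial_X^2+X^2/4$ on $X>z$ with a Dirichlet condition, so that $\eta(0)=1$. Separating the species by a fixed partition gives

$$
p(a,b)\le\min_z\big[a\,\eta(-\sqrt{m_1}\,z)+b\,\eta(\sqrt{m_2}\,z)\big]\le a+b. \tag{28}
$$

Together with $p\ge1$, this gives

$$
N-1\le\kappa(N_1,N_2)\le3(N-1). \tag{29}
$$

Successive pair exchanges would give the exponent $N_1N_2$. Equation (29) shows that the collective collision dominates for $N_1=N_2\ge6$, at every mass ratio. For the $100+100$ atoms of the side-by-side example in Ref. [3], $199\le\kappa\le597$, whereas $N_1N_2=10^4$.

The first inequality in Eq. (28) is asymptotically exact as $a,b\to\infty$ at a fixed ratio. To see this, single out $k=\lfloor\sqrt a\rfloor$ A atoms and let $z$ mark the rightmost of them. Every B atom lies to its right. By Bose symmetry, each other A atom does so with probability $1/(k+1)$. Add and subtract a step potential of height $V$ to the right of $z$ for these other A atoms. At fixed positions of the $k$ atoms, the one-atom variational bounds give

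$$
p(a,b)\ge\inf_z\big[(a-k)\,\eta_V(-\sqrt{m_1}\,z)+b\,\eta(\sqrt{m_2}\,z)\big]-\frac{aV}{k+1},
$$

where $\eta_V$ is defined like $\eta$ with the step in place of the Dirichlet condition. Divide by $a+b$, let $a,b\to\infty$, and then let $V\to\infty$. The infima converge because $\eta_V\uparrow\eta$ locally uniformly, both functions are increasing, and $\eta(z)\to\infty$ as $z\to\infty$.

The function $\eta$ is convex, since the Feynman-Kac integral is log-concave in the boundary position [19]. For equal masses and atom numbers the minimum is therefore at $z=0$, and $\kappa/N\to3$.

As an interpretation, $\sigma=2d_s-3$, where $d_s=(a+b)/2+p$ is a ground energy in a common harmonic trap. The state-operator correspondence [20] identifies such an energy with a scaling dimension. The collective exponent is thus the one expected of a local $(a+b)$-body perturbation of range $1/g$.

### D. Mode evolution at $T\neq0$

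Equation (14) holds around every level of $H_\infty$, so it also applies to thermal states. Prepare the Gibbs state of $H_\infty$ at any temperature $T$ within the ordering $w_q$, which need not be lowest. Let it evolve under $H_g$, and let $\mathcal P(t)$ be the probability of finding the ordering $w_q$ at time $t$.

Call a level of $w_q$ *resonant* if it also occurs in an ordering other than $w_q$ and $\bar w_q$. Let $\pi_T$ be the total Gibbs weight of such levels. Then, for $q\ge1$ and every $\kappa'<\kappa$,

$$
\liminf_{g\to\infty}\ \inf_{|t|\le g^{\kappa'}}\mathcal P(t)\ge1-\pi_T. \tag{30}
$$

For $q=0$ the same bound holds with the infimum over all times.

To prove this, take a nonresonant level and the associated projector $P_g$. Choose smooth bosonic functions $f_i$, compactly supported in the chambers of $w_q$, whose projections form a basis of that level within $w_q$. Let $\Pi$ project onto the span of the $P_gf_i$. As $g\to\infty$, $\Pi$ converges to the projector on the level within $w_q$.

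For $q\ge1$, the $P_gf_i$ and their mirror images span the bosonic range of $P_g$. By Eq. (14), their mutual overlaps and Hamiltonian matrix elements are $O(\varepsilon^\kappa)$. Hence $\|(1-\Pi)H_g\Pi\|\le C\varepsilon^\kappa$, and Duhamel's formula gives

$$
\|(1-\Pi)e^{-iH_gt}\Pi\|\le C|t|\,\varepsilon^\kappa. \tag{31}
$$

For $q=0$ the range of $\Pi$ is exactly invariant. Finitely many levels carry all but an arbitrarily small part of the Gibbs weight, so Eq. (30) follows.

When $w_q$ is lowest, its ground level is nonresonant and $\pi_T\to0$ as $T\to0$. For $q\ge1$ the ground component passes to the mirror ordering at the time $\pi/\Delta\le Cg^\kappa$. The exponent in Eq. (30) is therefore optimal at low temperature.

## IV. Conclusions

At strong inter-species repulsion, the third Goldstone mode of a balanced sandwich TBEC depends on the parity of the outer atom number. The exact gap stays finite for an even number and falls as $g^{-N_1+o(1)}$ for an odd number. For any imbalance, including the side-by-side profile, the exponent is the smaller of two values, set by successive pair exchanges and by one collective collision. For large side-by-side clouds the collective process dominates. The same exponent governs the survival of the profile in the nonresonant part of a thermal state. The prefactor in Eq. (5), the removal of its logarithm, and bounds uniform in the atom numbers remain open.
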